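\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\hfl}[1]{\ensuremath{\mathrm{HFL}^{#1}}}
\newcommand{\EXP}[1]{\ensuremath{#1}\textsc{ExpTime}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\Prp}{\mathsf{Pr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\first}{\mathit{first}}
\newcommand{\shift}{\mathit{shift}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\some}{\mathit{some}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\init}{\mathit{init}}
\newcommand{\push}{\mathit{push}}
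\newcommand{\starts}{\mathit{starts}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{The Complexity of Model Checking Higher-Order\\
Fixpoint Logic: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-Order Fixpoint Logic (HFL) adds simply typed functions to the modal
$\mu$-calculus. Axelsson, Lange and Somla proved that its model checking
problem is complete for $k$-fold exponential time when types have order at
most $k$ and arity at most $m$, for $k\ge1$ and $m\ge3$.

We give a short proof that works for all $k,m\ge1$. It regards each semantic
value as a word of bits. The upper bound is direct evaluation on these words.
For the lower bound we lift one operation through the type hierarchy, namely
shifting a word by one position. This makes a single function argument behave
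like a queue, in which a configuration of an alternating Turing Machine can be
rotated and rewritten.

The reduction uses a fixed formula of arity $1$, two actions and no
propositions. Hence it also gives the data complexity and the strictness of
the order hierarchy. In addition, we show that the expression complexity of
each of these fragments is \PSPACE-complete.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} describes the behaviour of programs by
recursively defined sets of states. Such definitions reach regular properties
only. Viswanathan and Viswanathan \cite{VV} removed this limitation in
\emph{Higher-Order Fixpoint Logic}, HFL, where recursion may also define
functions on sets of states, functions on such functions, and so on.

The cost of this extension was determined by Axelsson, Lange and Somla
\cite{ALS}. Let \hfl{k,m} be the fragment with types of order at most $k\ge1$
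and arity at most $m\ge1$. Their results on these fragments are as follows.
\begin{itemize}
\item Model checking is in \EXP{k}, and in \EXP{} on a fixed transition
system. The proof eliminates fixpoints and then characterises the remaining
formulas by reachability games.
\item For $k\ge2$ the problem is \EXP{k}-hard if $m\ge3$. It is so for a fixed
formula if $m\ge5$, or if $m\ge4$ and a third action is available. The case
$k=1$ is inherited from Fixpoint Logic with Chop.
\end{itemize}
Their hardness proof represents a tape as a function from addresses to
symbols. Addresses are handled by seven simultaneously defined families of
formulas: two quantifiers, three comparisons, increment and decrement. Further
formulas read, write and initialise the tape, and a system of fixpoint
equations provides the finite control.

Our purpose is to obtain these results with much less machinery. We store a
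whole configuration, including state and head, in a queue of fixed length.
Rotation brings any part of it to the front, so the simulation never addresses
a cell. Such a queue needs little more than a shift operation, and the shift at
one type order is definable from the shift at the order below. That definition
is the core of the proof. As a by-product, all conditions on the arity
disappear.

Sect.~\ref{sec:prel} fixes the definitions. Sect.~\ref{sec:upper} obtains the
upper bound by counting the recursive calls of the obvious evaluation
procedure. Sect.~\ref{sec:lower} constructs the shift and gives one reduction
for both combined and data complexity. As in \cite{ALS}, we rely on the
classical correspondence between alternating space and deterministic time
\cite{CKS}. No result of \cite{ALS} is used. We also determine the expression
complexity, which is left open there between P and \EXP{}. We are not aware of
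an earlier proof of this, or of hardness at arity $1$ for $k\ge2$.

Several ingredients are not ours. The types in Sect.~\ref{sec:lower}, the
lexicographic numbering of their elements, and the expression of binary
increment as a bi-implication come from \cite{ALS}, which is the closest
earlier work. Counting with higher-order functions is older, see Jones
\cite{Jones}. Evaluation by tables and fixpoint iteration is folklore, and
similar upper bounds appear in \cite{Jones,CNR}. Rewriting a word only at its
ends, with rotation to reach the interior, is the idea behind Post's normal
systems \cite{Post}. Our contribution is the recursive definition of the shift
and its combination with Post's idea.

Later work has placed the theorem in a wider context. Higher-order counters
yield lower bounds for tail-recursive HFL \cite{BLL} and for higher-order
Datalog \cite{CNR}. Kobayashi, Lozes and Bruse \cite{KLB} translate between
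model checking for HFL and for recursion schemes. Deriving complexity bounds
that way takes the correctness of the translations as well as Ong's theorem
\cite{Ong}. Bruse, Kronenberger and Lange \cite{BKL22,BKL26} capture the
bisimulation-invariant exponential time and space classes in polyadic HFL,
building on capturing theorems for higher-order predicate logic. The argument
below needs none of these results.

\section{Preliminaries}\label{sec:prel}

\subsection{The Syntax of Formulas}

\begin{defi}
Let $q$ range over propositions, $a$ over actions, $X$ over variables and $v$
over the \emph{variances} $+,-,0$. Types and formulas are generated by
\begin{align*}
\tau &\ ::=\ \Prp \mid \tau^v\to\tau\\
\varphi &\ ::=\ q\mid X\mid\neg\varphi\mid\varphi\vee\varphi\mid\dia a\varphi
\mid\varphi\;\varphi\mid\lambda(X^v:\tau).\varphi\mid\mu(X:\tau).\varphi
\end{align*}
A context $\Gamma$ consists of assumptions $X^v:\tau$ on distinct variables.
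Exchanging the variances $+$ and $-$ of these variables gives $\Gamma^-$. The
typing rules are the following.
\begin{itemize}
\item $\Gamma\vdash q:\Prp$. If $\Gamma$ contains $X^+:\tau$ or $X^0:\tau$
then $\Gamma\vdash X:\tau$.
\item If $\varphi$ and $\psi$ have type $\Prp$ in $\Gamma$ then so do
$\varphi\vee\psi$ and $\dia a\varphi$.
\item If $\Gamma^-\vdash\varphi:\Prp$ then $\Gamma\vdash\neg\varphi:\Prp$.
\item If $\Gamma,X^v:\sigma\vdash\varphi:\tau$ then
$\Gamma\vdash\lambda(X^v:\sigma).\varphi:\sigma^v\to\tau$.
\item If $\Gamma,X^+:\tau\vdash\varphi:\tau$ then
$\Gamma\vdash\mu(X:\tau).\varphi:\tau$.
\item If $\Gamma\vdash\varphi:\sigma^v\to\tau$ then
$\Gamma\vdash\varphi\;\psi:\tau$, provided that $\psi$ has type $\sigma$ in
$\Gamma$ when $v=+$, in $\Gamma^-$ when $v=-$, and in both when $v=0$.
\end{itemize}
\end{defi}

We put $\false:=\mu(Z:\Prp).Z$ and define $\true$, $\wedge$, $\leftrightarrow$
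and $[a]$ as usual. Empty conjunctions are $\true$. Pointwise negation of a
function, a primitive in \cite{ALS}, is read as
$\lambda X_1\ldots\lambda X_r.\neg(\varphi\;X_1\ldots X_r)$, which affects
neither order nor arity. The size $|\varphi|$ is the length of the
representation of $\varphi$, in which equal subformulas may be shared. With or
without sharing, it bounds the height of the syntax tree.

\begin{defi}
Suppressing variances, each type has the form
$\tau=\sigma_1\to\dots\to\sigma_r\to\Prp$. Its \emph{order} is $0$ if $r=0$,
and otherwise one more than the largest order of a $\sigma_i$. Its
\emph{arity} is the maximum of $r$ and the arities of the $\sigma_i$. The
fragment \hfl{k,m} consists of the closed formulas that can be given type
$\Prp$ using only types of order at most $k$ and arity at most $m$.
\end{defi}

\subsection{The Semantics of Types and Formulas}

\begin{defi}
A transition system $\T$ has a finite non-empty state set
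$\St=\{0,\dots,n-1\}$, a relation $\xrightarrow{a}$ on $\St$ for each action,
and a set of states for each proposition. We let $\sem\Prp$ be the powerset of
$\St$, ordered by inclusion. According as $v$ is $+$, $-$ or $0$, the set
$\sem{\sigma^v\to\tau}$ consists of the monotone, the antitone, or all
functions from $\sem\sigma$ to $\sem\tau$, ordered pointwise.

Formulas are evaluated in an environment that gives values to their free
variables. Propositions, variables, Boolean connectives, abstraction and
application have their standard meaning. The formula $\dia a\varphi$ holds in
the states that have an $a$-successor satisfying $\varphi$. The value of
$\mu(X:\tau).\varphi$ is the least fixpoint of the map on $\sem\tau$ that sends
a value of $X$ to the resulting value of $\varphi$.
\end{defi}

The typing rules ensure that this semantics is well defined and that the map
just mentioned is monotone \cite{VV}. Each $\sem\tau$ is a finite lattice, so
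the least fixpoint is reached by iteration from the least element. \emph{Model
checking} asks whether a given state $s$ of $\T$ belongs to the value of a
closed formula $\varphi$ of type $\Prp$, written $\T,s\models\varphi$.

Both bounds use the following representation.

\begin{defi}\label{def:words}
We identify values with binary words. A set of states is its characteristic
word of length $n$. A function $f\in\sem{\sigma^v\to\tau}$ is the concatenation
of the \emph{blocks} $f\;x$, where $x$ runs through the words of $\sem\sigma$
in lexicographic order.
\end{defi}

All words of one type have the same length. The lattice order is bitwise
comparison, and the least element is $0\dots0$. Positions are counted from the
left, starting at $0$.

\subsection{Complexity Classes and Alternating Turing Machines}

Let $\exp_0(x):=x$ and $\exp_{k+1}(x):=2^{\exp_k(x)}$. For positive integers
$c,x$ we have
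\begin{equation}\label{eq:exp}
c\cdot\exp_k(x)\le\exp_k(cx)\qquad\text{and}\qquad
\exp_{k+1}(x)^c\le\exp_{k+1}(cx),
\end{equation}
by induction on $k$, using $cy\le y^c$ for $y\ge2$. The class \EXP{k} contains
the languages decidable in deterministic time $\exp_k(p(n))$ for a polynomial
$p$. Hardness refers to polynomial time many-one reductions. For $k\ge1$ this
class has complete problems, such as whether a given machine accepts a given
word $w$ within $\exp_k(|w|)$ steps.

An \emph{alternating Turing Machine} is a nondeterministic one-tape machine
each of whose states is existential or universal. Its \emph{accepting}
configurations form the least set that contains every existential configuration
with some successor in the set, and every universal configuration with all
successors in the set. In particular, a universal configuration without
successors is accepting. The input contains no blank $\Box$. The machine starts
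in state $q_0$ on the blank immediately to the left of the input, and it
accepts if this configuration is accepting. It \emph{uses space} $s$ if its
head never leaves the starting cell and the $s-1$ cells to the right of it.

\begin{thm}[\cite{CKS}]\label{thm:cks}
Let $k\ge1$. Every language in \EXP{k} is accepted by an alternating Turing
Machine that uses space $\exp_{k-1}(p(|w|))$ on input $w$, for some polynomial
$p$ with positive integer coefficients.
\end{thm}

\section{The Upper Bound}\label{sec:upper}

We compute the word of a formula by following the definition of the semantics.
A subformula may be evaluated many times, but this only raises a $k$-fold
exponential to the power $|\varphi|$.

\subsection{Evaluating Formulas}

Fix $k\ge0$ and $m\ge1$. For a transition system $\T$ with $n$ states let
$\ell_j:=\exp_j((m+1)^jn)$ and $\ell:=\ell_k$.

\begin{lem}\label{lem:length}
Words of a type of order at most $j$ and arity at most $m$ have length at most
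$\ell_j$.
\end{lem}

\begin{proof}
For $j=0$ the length is $n$. A word of type
$\sigma_1\to\dots\to\sigma_r\to\Prp$ has length $n\prod_i|\sem{\sigma_i}|$. If
the order is at most $j+1$ then, by induction and \eqref{eq:exp}, this is at
most $n\cdot2^{m\ell_j}\le2^{(m+1)\ell_j}\le\ell_{j+1}$.
\end{proof}

\begin{lem}\label{lem:eval}
Let $\varphi\in\hfl{k,m}$ have a syntax tree with $h$ levels. Its value over
$\T$ can be computed in time $(\ell+1)^h\cdot t$ and space $t$, where $t$ is
polynomial in $\ell+|\T|+|\varphi|$.
\end{lem}

\begin{proof}
First list $\sem\sigma$ for each of the finitely many types $\sigma$ of order
less than $k$ and arity at most $m$, smaller types first. There are at most
$2^{\ell_{k-1}}\le\ell$ words of the appropriate length. For a function type,
keep those whose blocks belong to the result type and which respect the
variance. This takes time polynomial in $\ell$. The lists cover the types of
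all arguments and all $\lambda$-bound variables in $\varphi$.

Now evaluate a subformula in an environment recursively.
\begin{itemize}
\item Propositions and variables are looked up.
\item For $\neg$, $\vee$ and $\dia a$, evaluate the operands and perform the
corresponding operation on sets of states.
\item For $\psi_1\;\psi_2$, evaluate both formulas, find the second value in
its list, and return the corresponding block of the first.
\item For $\lambda(X^v:\sigma).\psi$, evaluate $\psi$ for each value of $X$ in
the list of $\sigma$, and concatenate the results.
\item For $\mu(X:\tau).\psi$, start with $X=0\dots0$ and replace the value of
$X$ by that of $\psi$ until it is stable.
\end{itemize}
In the last case, monotonicity implies that no bit is ever cleared, so each
round but the final one sets a new bit. By Lemma~\ref{lem:length} there are at
most $\ell+1$ rounds. Thus every call makes at most $\ell+1$ immediate
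recursive calls. The recursion has at most $h$ levels, which gives at most
$(\ell+1)^h$ calls in total. Apart from its recursive calls, each takes time
and space polynomial in $\ell+|\T|+|\varphi|$, and at most $h\le|\varphi|$
calls are active at once.
\end{proof}

\subsection{The Model Checking Complexity}

\begin{thm}\label{thm:upper}
For all $k,m\ge1$, model checking \hfl{k,m} is in \EXP{k}. On a fixed
transition system it is in \PSPACE, and hence in \EXP{}.
\end{thm}

\begin{proof}
Let $I:=|\T|+|\varphi|$. Since $\ell\ge2$ and $h\le I$, the time in
Lemma~\ref{lem:eval} is $\ell^{O(I)}$. By \eqref{eq:exp} this is at most
$\exp_k(O(I^2))$. If $\T$ is fixed then $\ell$ is constant, and the space is
polynomial in $|\varphi|$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We first show that a value of order $k-1$ can serve as a queue of $(k-1)$-fold
exponential length. One fixpoint of order $k$ then runs an alternating machine
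on this queue.

\subsection{Shifting Long Words in HFL}\label{sec:shift}

Let $u=u_0\dots u_{n-1}$ be a binary word that ends in $1$. The transition
system $\T_u$ has states $0,\dots,n-1$, no propositions, and the transitions
\[
i\xrightarrow{a}i+1\quad\text{for } i<n-1,\qquad\qquad
i\xrightarrow{b}0\quad\text{whenever } u_i=1 .
\]
Thus $[a]\false$ holds exactly in the last state, and $\dia b\varphi$ holds
there iff $\varphi$ holds in state $0$.

Let $\tau_0:=\Prp$ and $\tau_{j+1}:=\tau_j^0\to\Prp$. The type $\tau_j$ has
order $j$ and arity at most $1$. Since the variance is $0$,
Definition~\ref{def:words} identifies $\sem{\tau_j}$ with the set of \emph{all}
binary words of length $N_j$, where
\[
N_0=n,\qquad N_{j+1}=n\cdot2^{N_j}.
\]
Observe that $n$ divides $N_j$ and that $N_j\ge\exp_j(n)$. We also read a word
$x\in\sem{\tau_j}$ as a binary numeral, most significant bit first. For
$f\in\sem{\tau_{j+1}}$ and a state $i$ we then have
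\begin{equation}\label{eq:bit}
\text{bit } nx+i \text{ of } f \text{ is } 1
\quad\Longleftrightarrow\quad i\in f\;x .
\end{equation}

From now on, every $\lambda$-bound variable has variance $0$. The operators
that we define are syntactic abbreviations, expanded with fresh bound
variables. They are not HFL functions and do not add to the order or arity of a
formula. None of them depends on $u$.

Let $\false_0:=\false$ and $\false_{j+1}:=\lambda X.\false$. At type
$\tau_{j+1}$ let $\neg\varphi:=\lambda X.\neg(\varphi\;X)$ and
$\varphi\vee\psi:=\lambda X.(\varphi\;X)\vee(\psi\;X)$. Then $\false_j$ denotes
$0\dots0$, and the Boolean connectives act bitwise at each $\tau_j$. The
leftmost bit of a word is read by
\[
\first_0(\varphi):=\varphi,\qquad\first_{j+1}(\varphi):=\varphi\;\false_j .
\]
Indeed, by \eqref{eq:bit}, $\first_j(x)$ holds in state $0$ iff $x$ begins with
$1$. Its truth value in other states will not matter.

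To shift a function, we shift each of its blocks and fill the gap with the
first bit of the next block. The next block is found by incrementing the
argument, and this can be done with the shift of the level below. Here $\ev$
stands for ``eventually''.
\begin{align*}
\shift_0(\varphi)&:=\dia a\varphi\\
\ev_j(\varphi)&:=\mu(Z:\tau_j).\,\varphi\vee\shift_j(Z)\\
\some_j(\varphi)&:=\first_j(\ev_j(\varphi))\\
\inc_j(\varphi)&:=\varphi\leftrightarrow\shift_j(\ev_j(\neg\varphi))\\
\shift_{j+1}(\varphi)&:=\lambda(X^0:\tau_j).\ \dia a(\varphi\;X)\ \vee\
\Big([a]\false\wedge\dia b\big(\some_j(\neg X)\wedge
(\varphi\;\inc_j(X))\big)\Big)
\end{align*}

\begin{lem}\label{lem:shift}
For all $j\ge0$ and all $x=x_0\dots x_{N_j-1}\in\sem{\tau_j}$ the following
hold over $\T_u$.
\begin{itemize}
\item[a)] $\shift_j(x)=x_1\dots x_{N_j-1}0$.
\item[b)] $\some_j(x)$ holds in state $0$ iff $x$ contains a $1$.
\item[c)] $\inc_j(x)=(x+1)\bmod2^{N_j}$.
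\end{itemize}
\end{lem}

\begin{proof}
For $j=0$, part (a) restates the definition of the $a$-transitions.

Assume (a) for $j$. The equation $z=x\vee\shift_j(z)$ says that
$z_i=x_i\vee z_{i+1}$ for all $i<N_j$, where $z_{N_j}:=0$. Hence bit $i$ of
$\ev_j(x)$ is $1$ iff $x$ has a $1$ at some position $\ge i$. This gives (b).
It also shows that $\shift_j(\ev_j(\neg x))$ has a $1$ exactly at those
positions that have a $0$ of $x$ strictly to their right. The bi-implication
keeps the bits of $x$ at these positions and flips all others. So does adding
$1$, which gives (c).

It remains to derive (a) for $j+1$. Let $f\in\sem{\tau_{j+1}}$ and consider bit
$nx+i$ of $\shift_{j+1}(f)$. If $i<n-1$ then only the first disjunct can hold
in state $i$, and it does iff $i+1\in f\;x$. If $i=n-1$ then only the second
disjunct can hold. By (b) and (c), it does iff $x\ne1\dots1$ and
$0\in f\;(x+1)$. In both cases, \eqref{eq:bit} shows that the bit equals bit
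$nx+i+1$ of $f$ if that position exists, and is $0$ otherwise.
\end{proof}

The queue operations are now immediate. Fix a level $j$ and omit it from the
notation. For a binary word $\gamma=\gamma_0\dots\gamma_{r-1}$, reading the
bits $1,0$ as $\true,\false$, let
\begin{gather*}
\starts_\gamma(\varphi):=
\bigwedge_{i<r}\big(\first(\shift^i(\varphi))\leftrightarrow\gamma_i\big),
\qquad\push_\varepsilon(\varphi):=\varphi,\\
\push_{\gamma0}(\varphi):=\shift(\push_\gamma(\varphi)),\qquad
\push_{\gamma1}(\varphi):=\neg\shift(\neg\push_\gamma(\varphi)),
\end{gather*}
where $\shift^i$ is the $i$-fold iterate. Suppose $r\le N_j$. By
Lemma~\ref{lem:shift}(a), $\starts_\gamma(x)$ holds in state $0$ iff $\gamma$
is a prefix of $x$, and $\push_\gamma(x)$ results from $x$ by deleting its
first $r$ bits and appending $\gamma$.

The initial content of the queue is
\[
\init_0:=\dia b\true,\qquad
\init_{j+1}:=\lambda(X^0:\tau_j).\dia b\neg\some_j(X).
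\]
The value of $\init_0$ is $u$. By Lemma~\ref{lem:shift}(b), the first block of
$\init_{j+1}$ is $u$ and all its other blocks are zero. Hence $\init_j$ denotes
$u\,0^{N_j-n}$ for every $j$.

\subsection{The Reduction}

Fix $k\ge1$, a language in \EXP{k}, and a machine $\M$ and polynomial $p$ for
it as in Thm.~\ref{thm:cks}. Let $Q$ be the state set and $\Sigma$ the tape
alphabet of $\M$. Configurations are written as words over
$\Delta:=\Sigma\cup(Q\times\Sigma)$ with exactly one \emph{head letter} from
$Q\times\Sigma$. For a suitable constant $c$, give the letters $d\in\Delta$
distinct codes $\code d\in\{0,1\}^c$ such that $\code\Box=0^c$ and all other
codes end in $1$. Words are coded letter by letter.

An input $w$ is mapped to the transition system $\T_u$, where
\[
u:=\code{w'},\qquad w':=\Box^{\,p(|w|)+1}\,(q_0,\Box)\,w .
\]
This takes polynomial time. The word $u$ ends in $1$ because the last letter of
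$w'$ is not $\Box$. We have $n=c|w'|$, so $K:=N_{k-1}/c$ is an integer with
$K\ge|w'|$. By \eqref{eq:exp},
\[
K\ \ge\ \exp_{k-1}(|w'|)\ \ge\ \exp_{k-1}(p(|w|))+2 .
\]
We may therefore write the initial configuration as
$C_0:=\Box\,(q_0,\Box)\,w\,\Box\dots\Box\in\Delta^K$. Every configuration
reachable from it is again a word in $\Delta^K$, whose head letter is neither
first nor last. Call $yx$ a \emph{rotation} of $xy$. The formula $\init_{k-1}$
denotes the code of $w'\,\Box^{K-|w'|}$, which is a rotation of $C_0$.

A \emph{window} is a word of three letters in which exactly the middle one is a
head letter. It is existential or universal according to its state. For a
window $\alpha$ let $\suc(\alpha)\subseteq\Delta^3$ contain the results of
applying one transition of $\M$ to it. The successors of a configuration
$x\alpha z$ are then the words $x\beta z$ with $\beta\in\suc(\alpha)$. Let $R$
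be the following finite set of \emph{rules}, which depends on $\M$ only.
\begin{itemize}
\item $(d,\{d\})$ for each letter $d\in\Delta$,
\item $(\alpha,\{\beta\})$ for each existential window $\alpha$ and each
$\beta\in\suc(\alpha)$,
\item $(\alpha,\suc(\alpha))$ for each universal window $\alpha$.
\end{itemize}
Let $G$ be the least subset of $\Delta^K$ such that, for all $(\alpha,B)\in R$
and $y\in\Delta^{K-|\alpha|}$,
\begin{equation}\label{eq:G}
y\beta\in G\text{ for all }\beta\in B\quad\Longrightarrow\quad\alpha y\in G .
\end{equation}

\begin{lem}\label{lem:post}
Let $C$ be reachable from $C_0$ and let $D$ be a rotation of $C$. Then $D\in G$
iff $C$ is accepting.
\end{lem}

\begin{proof}
($\Leftarrow$) The rules $(d,\{d\})$ make $G$ closed under rotation. We use
induction on the definition of acceptance. Write $C=x\alpha z$ with a window
$\alpha$. Whether $C$ is existential or universal, the hypothesis provides a
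rule $(\alpha,B)$ with $x\beta z\in G$ for all $\beta\in B$. Then
$zx\beta\in G$ for all $\beta\in B$, and so $\alpha zx\in G$ by \eqref{eq:G}.
Hence all rotations of $C$ belong to $G$.

($\Rightarrow$) We use induction on the generation of $G$. Let $D=\alpha y$ be
obtained by the rule $(\alpha,B)$. If this rule is $(d,\{d\})$ then its premise
$yd$ is also a rotation of $C$, and the hypothesis applies. Otherwise $\alpha$
is a window. The only head letter of $C$ is neither first nor last, so
$C=x\alpha z$ with $y=zx$. Each premise $y\beta$ is a rotation of the successor
$x\beta z$ of $C$, which is therefore accepting by hypothesis. These are all
the successors if $C$ is universal, and one of them if $C$ is existential. Thus
$C$ is accepting.
\end{proof}

Condition \eqref{eq:G} translates directly into HFL. With the queue operations
of level $k-1$, define
\[
\Acc:=\mu(F:\tau_k).\,\lambda(X^0:\tau_{k-1}).
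\bigvee_{(\alpha,B)\in R}\Big(\starts_{\code\alpha}(X)\wedge
\bigwedge_{\beta\in B}F\;\push_{\code\beta}(X)\Big)
\]
and $\Phi:=\Acc\;\init_{k-1}$. This formula depends on $\M$ and $k$, but not on
$w$.

\begin{lem}\label{lem:correct}
We have $\Phi\in\hfl{k,1}$, and $\T_u,0\models\Phi$ iff $\M$ accepts $w$.
\end{lem}

\begin{proof}
The formula $\Phi$ is closed and simply typed, using only the types
$\tau_0,\dots,\tau_k$. We check the variances. Every argument of an application
is closed or has one of the forms $X$, $\inc_j(X)$, $\push_\gamma(X)$ for a
$\lambda$-bound $X$. Its free variables have variance $0$, so passing from
$\Gamma$ to $\Gamma^-$ does not affect it. Moreover, every occurrence of a
$\mu$-bound variable is separated from its binder by an even number of
negations. For the variable $Z$ in $\ev_j$ this holds because $\shift_j$ places
its operand only under $\lambda$, $\vee$, $\wedge$ and diamonds, and on the
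left of applications. Hence $\Phi\in\hfl{k,1}$.

Let $f_0,f_1,\dots$ be the iterates of the fixpoint $\Acc$, beginning with the
least element, and let $G_i:=\{D\in\Delta^K\mid0\in f_i\;\code D\}$. Then
$G_0=\emptyset$. The formula $\starts_{\code\alpha}(\code D)$ holds in state
$0$ iff $D=\alpha y$ for some $y$. In that case
$\push_{\code\beta}(\code D)=\code{y\beta}$ for each rule $(\alpha,B)$ and
$\beta\in B$, since $|\beta|=|\alpha|\le3\le K$. Consequently,
\[
G_{i+1}=\{\alpha y\in\Delta^K\mid(\alpha,B)\in R\text{ and }
y\beta\in G_i\text{ for all }\beta\in B\}.
\]
So the $G_i$ are the stages of the inductive definition of $G$, and
$\Acc\;\code D$ holds in state $0$ iff $D\in G$. As $\init_{k-1}$ denotes the
code of a rotation of $C_0$, Lemma~\ref{lem:post} completes the proof.
\end{proof}

\subsection{Lower Bounds on the Model Checking Complexity}

\begin{thm}\label{thm:main}
For all $k,m\ge1$, model checking \hfl{k,m} is \EXP{k}-complete. It is already
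hard for one fixed \hfl{k,1} formula with two actions and no propositions.
\end{thm}

\begin{proof}
Membership is Thm.~\ref{thm:upper}. For hardness, carry out the construction
above for a \EXP{k}-complete language. By Lemma~\ref{lem:correct}, the map
$w\mapsto(\T_u,0)$ reduces this language to the set of models of
$\Phi\in\hfl{k,1}\subseteq\hfl{k,m}$.
\end{proof}

The space bound of Thm.~\ref{thm:upper} is optimal as well.

\begin{thm}\label{thm:expr}
For all $k,m\ge1$, model checking \hfl{k,m} on any fixed transition system is
\PSPACE-complete.
\end{thm}

\begin{proof}
Membership is Thm.~\ref{thm:upper}. Truth of closed quantified Boolean formulas
over $\neg,\vee,\exists$ is \PSPACE-hard \cite{SM}. Translate such a formula by
replacing each $\exists X.\psi$, from the inside out, with
\[
\big(\mu(F:\tau_1).\lambda(X^0:\Prp).\,\psi\vee(F\;\true)\big)\;\false .
\]
This takes polynomial time. The result is in \hfl{1,1}, since the free
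variables of each $\psi$ have variance $0$. If $g\;x$ is the value of $\psi$
for $X=x$ then the least fixpoint maps $x$ to $(g\;x)\cup(g\;\St)$. So the
displayed formula denotes $(g\;\emptyset)\cup(g\;\St)$. By induction the
translation preserves truth values, with $\St$ for true and $\emptyset$ for
false.
\end{proof}

\section{Conclusions}

The table lists the classes for which model checking \hfl{k,m} is complete. It
applies to all $k,m\ge1$, given two actions and any number of propositions.
\begin{center}
\begin{tabular}{c|c|c}
combined & data (fixed formula) & expression (fixed system)\\\hline
\rule{0pt}{2.6ex}\EXP{k} & \EXP{k} & \PSPACE
\end{tabular}
\end{center}
The value of the arity bound thus has no influence on these classes. The last
column also answers the question in \cite[Sect.~5]{ALS} whether some fixed
transition system makes the problem \EXP{}-hard. This happens if and only if
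\PSPACE{} equals \EXP{}.

Finally, the argument of \cite{ALS} for the strictness of the order hierarchy
now yields separating formulas of arity $1$.

\begin{cor}
For every $k\ge0$ there is an \hfl{k+1,1} formula that is not equivalent on
finite transition systems to any \hfl{k,m} formula, for any $m$.
\end{cor}

\begin{proof}
By Thm.~\ref{thm:main}, some \hfl{k+1,1} formula has a \EXP{(k+1)}-hard set of
models. The models of a fixed \hfl{k,m} formula can be recognised in \EXP{k}.
For $k\ge1$ this is Thm.~\ref{thm:upper}, and for $k=0$ it is
Lemma~\ref{lem:eval} with $\ell=n$ and constant $h$. An equivalence would
therefore contradict the time hierarchy theorem \cite{HS}, by which \EXP{k} is
properly contained in \EXP{(k+1)}.
\end{proof}

\end{document}
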